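\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{strategy}[theorem]{Strategy}

\title{The growth of online Ramsey numbers for monotone paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the online ordered Ramsey number of any fixed ordered graph versus the monotone path $P_n$ is $O(n)$, and that it is $n+O(1)$ for every intersection-free matching. This answers a question and proves a conjecture of Clemen, Heath and Lavrov. We also show that forcing a monochromatic $P_n$ in $t$ colours takes at least $(n-1)^t/(32\sqrt t)$ rounds. This gains a factor of order $n$ over the bound of P\'erez-Gim\'enez, Pra\l at and West, and for fixed $t$ it is tight up to a factor $O(\log n)$.
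\end{abstract}

\section{Introduction}

The online Ramsey game goes back to Beck~\cite{Beck} and to Kurek and Ruci\'nski~\cite{KR}. We study its ordered version. An \emph{ordered graph} has a linear order on its vertices, and its copies must respect this order. Given ordered graphs $G_1,\dots,G_t$, Builder and Painter play on the vertex set $\mathbb N$. In each round Builder draws a new edge and Painter gives it one of the colours $1,\dots,t$. Builder wins when, for some $i$, there is a copy of $G_i$ in colour $i$. The \emph{online ordered Ramsey number} $r_o(G_1,\dots,G_t)$ is the least number of rounds in which he can be sure to win. When $t=2$ the colours are called red and blue, and when all the graphs equal $G$ we write $r_o(G;t)$.

The most studied target is the monotone path $P_n$, which has vertices $v_1<\dots<v_n$ and edges $v_iv_{i+1}$. Here the game is a query version of the Erd\H os--Szekeres theorem on monotone subsequences. P\'erez-Gim\'enez, Pra\l at and West~\cite{PPW} proved that
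\[
\frac{(n-1)^{t-1}}{3\sqrt t}\le r_o(P_n;t)\le t(n-1)^{t+1}.
\]
For fixed $t$, a strategy of Fox, Pach, Sudakov and Suk~\cite{FPSS} gives $r_o(P_n;t)=O(n^t\log n)$. Stronger lower bounds are known when Builder must introduce vertices from left to right~\cite{FPSS}, or when the board has only $(n-1)^t+1$ vertices~\cite{BCHL}. They do not apply to the unrestricted game, where a new vertex may be placed between old ones. For $t=2$, a lower bound of order $n^2$ can be extracted from work of Boyer et al.~\cite{Boyer} on a related game with points in the plane. To our knowledge, the exponent was unknown for every $t\ge3$.

Clemen, Heath and Lavrov~\cite{CHL} considered $r_o(G,P_n)$ for a fixed $G$. They proved that $r_o(G,P_n)\le\Delta^-(G)|V(G)|\,n\log_2n$, where $\Delta^-(G)$ is the largest number of neighbours that a vertex has on its left, and they asked for which $G$ the growth is linear. They obtained a linear bound when $V(G)$ splits into three independent intervals, but the question remained open even for the monotone $4$-cycle.

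Call an ordered matching \emph{intersection-free} if it has no two edges $uv$, $u'v'$ with $u<u'<v<v'$. The same authors showed that $r_o(G,P_n)\ge\frac32(n-1)$ unless the edges of $G$ form such a matching, and they conjectured a strong converse.

\begin{conjecture}[\cite{CHL}]\label{conj}
For every intersection-free matching $M$ there is a constant $c$ such that $r_o(M,P_n)\le n+c$ for all $n$.
\end{conjecture}

Other ordered targets are treated in~\cite{HKMSW}. For unordered paths, Mond and Portier~\cite{MP} proved the asymptotically sharp lower bound in the off-diagonal game by combining vertex labels with a potential function. We address the three problems above. Our first result determines the exponent for every number of colours.

\begin{theorem}\label{thm:lower}
For all $t,n\ge2$ we have
\[r_o(P_n;t)\ge\frac{(n-1)^t}{32\sqrt t}.\]
\end{theorem}

The second shows that the growth of $r_o(G,P_n)$ is always linear. This remains true for the power $P_n^s$, in which $v_iv_j$ is an edge whenever $0<j-i\le s$.

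\begin{theorem}\label{thm:linear}
Let $G$ be an ordered graph on $k\ge2$ vertices. Then
\[r_o(G,P_n)\le\Delta^-(G)\,k\lceil\log_2k\rceil\,n.\]
Moreover, $r_o(G,P_n^s)=O_{k,s}(n)$ for every $s\ge1$.
\end{theorem}

The second part is an online counterpart of the linear bounds for the ordered Ramsey number of $K_k$ versus $P_n^s$ in~\cite{GJS,GJJ}. Our third result proves Conjecture~\ref{conj}.

\begin{theorem}\label{thm:matching}
If $M$ is an intersection-free matching with $k\ge1$ edges, then $r_o(M,P_n)\le n+2^{O(k)}$.
\end{theorem}

Let $C_n$ be $P_n$ with the edge $v_1v_n$ added. It is shown in~\cite{CHL} that $r_o(G,C_n)\le r_o(G,P_{(n-1)(|V(G)|-1)+1})+O_G(1)$. With this and the lower bound $\frac32(n-1)$ quoted above, we obtain the following classification.

\begin{corollary}
Fix an ordered graph $G$ with at least one edge. Then $r_o(G,P_n)$ and $r_o(G,C_n)$ are $\Theta(n)$. Furthermore, $r_o(G,P_n)=n+O(1)$ if and only if the edges of $G$ form an intersection-free matching.
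\end{corollary}

\subsection{Notation}
All paths are monotone, and $[m]=\{1,\dots,m\}$. A vertex is \emph{used} once it lies on a drawn edge. For sets $X,Y$ we write $X<Y$ if all of $X$ lies to the left of all of $Y$. We play on $\mathbb Q$ instead of $\mathbb N$. As noted in~\cite{CHL}, this changes nothing: a strategy lasting at most $N$ rounds uses at most $2N$ vertices, so it can be carried out in $\mathbb N$ by leaving large enough gaps.

\section{Proof idea}\label{sec:idea}

We deduce Theorem~\ref{thm:lower} from two statements. A nonempty set of integer vectors is a \emph{$b$-slab} if the coordinate sums of its members lie among $b$ consecutive integers.

\begin{theorem}\label{thm:slab}
Let $t,n_1,\dots,n_t\ge2$, and let $T\subseteq[n_1-1]\times\dots\times[n_{t-1}-1]$ be a $b$-slab. Then
\[r_o(P_{n_1},\dots,P_{n_t})\ge\tfrac14|T|(n_t-b).\]
\end{theorem}

\begin{lemma}\label{lem:slab}
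For $m\ge1$ and $t\ge2$, the set $[m]^{t-1}$ contains a $\lceil m/2\rceil$-slab of size at least $m^{t-1}/(4\sqrt t)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower} assuming Theorem~\ref{thm:slab} and Lemma~\ref{lem:slab}]
Put $m=n-1$. Since $n-\lceil m/2\rceil\ge m/2$, we get
\[r_o(P_n;t)\ge\frac14\cdot\frac{m^{t-1}}{4\sqrt t}\cdot\frac m2.\qedhere\]
\end{proof}

Our scheme, like that of Mond and Portier~\cite{MP}, has two parts. Painter gives the vertices permanent labels, which rule out the target in all colours but one. Builder's progress in the last colour is then measured by a linear combination $\beta$ of parameters of the board, weighted so that no round raises it by more than one. (Potential functions were used for online Ramsey numbers also in~\cite{AB}.) We will have
\begin{enumerate}
\item[(1)] $\beta=0$ at the start;
\item[(2)] $\beta$ grows by at most $1$ per round;
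\item[(3)] $\beta\ge\frac14|T|(n_t-b)$ when Builder wins.
\end{enumerate}

In the strategy of~\cite{PPW}, the labels are distinct members of an antichain in $[n-1]^t$. This makes the positions of the vertices irrelevant, but Painter runs out of labels after $O(n^{t-1})$ vertices. We let her use each label about $n$ times. She keeps the vertices in consecutive \emph{columns} and requires labels to be distinct only within a column. A column that overflows is cut in half, as in a B-tree. Old labels stay valid after such a cut, so inserting vertices between old ones does not help Builder. For $t=2$ our labels play the role of the horizontal tiers in~\cite{Boyer}.

For the upper bounds it is Builder who keeps a potential. The strategy of~\cite{CHL} stores one partial red copy of $G$ for each of the $n$ possible lengths of a blue path, and places every new vertex by binary search among them. This search is the source of the factor $\log n$. We store one partial copy for each of the $k$ possible \emph{sizes}, and allow the copies to overlap. The potential is the area of a Young diagram with at most $k$ corners, and only the corners are searched.

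For Theorem~\ref{thm:matching} the potential counts wasted rounds, and it must stay bounded. Builder needs to move the end of his blue path into and out of red edges, which Painter may try to prevent. So he attempts such a move only along an edge that passes over two smaller red matchings. If the edge is blue, the move succeeds. If it is red, he has a larger red matching.

Section~\ref{sec:painter} describes Painter's strategy, and Section~\ref{sec:potential} proves Theorem~\ref{thm:slab} and Lemma~\ref{lem:slab}. Section~\ref{sec:builder} proves Theorems~\ref{thm:linear} and~\ref{thm:matching}.

\section{Painter's Strategy}\label{sec:painter}

Fix $T$ as in Theorem~\ref{thm:slab} and let $w=|T|$. Painter partitions the used vertices into columns $X_1<\dots<X_C$, starting with a single empty column. Each used vertex $x$ has a label $a(x)\in T$, which never changes.

\begin{strategy}[Strategy for Painter]\label{str:painter}
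Suppose Builder draws $uv$, where $u<v$. Painter first inserts each endpoint that was not used before, one at a time. To insert $x$, she adds it to the column of the nearest labelled vertex on its left, or to $X_1$ if there is no such vertex. There are two cases.
\begin{itemize}
\item[A] The column now has at most $w$ vertices. She leaves it as it is.
\item[B] The column now has $w+1$ vertices. She cuts it into two consecutive columns, of sizes $\lfloor(w+1)/2\rfloor$ and $\lceil(w+1)/2\rceil$.
\end{itemize}
She then gives $x$ a label that no other vertex of its column has.

Finally she colours $uv$. If $a_i(u)<a_i(v)$ for some $i\le t-1$, she uses the least such $i$. Otherwise she uses colour $t$.
\end{strategy}

\begin{remark}\label{rem:distinct}
After either move the column of $x$ has at most $w$ vertices, so a label is available. Columns are never merged. Hence the labels within each column are distinct at all times.
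\end{remark}

\begin{lemma}\label{lem:paths}
If Painter follows Strategy~\ref{str:painter}, then for $i\le t-1$ there is never a $P_{n_i}$ in colour $i$. When there are $C$ columns, every path in colour $t$ has at most $C+b-1$ vertices.
\end{lemma}

\begin{proof}
Along a path in colour $i\le t-1$ the coordinate $a_i$ strictly increases, and it takes only $n_i-1$ values.

For a used vertex $x$, let $c(x)$ be the index of its current column, and put $\phi(x)=c(x)-\sum_ia_i(x)$. Let $uv$ have colour $t$, with $u<v$. Then $c(u)\le c(v)$, and $a_i(u)\ge a_i(v)$ for every $i$. By Remark~\ref{rem:distinct}, at least one of these inequalities is strict, so $\phi(u)<\phi(v)$. As $T$ is a $b$-slab, $\phi$ takes at most $C+b-1$ values.
\end{proof}

\section{Potential Function and Main Lemma}\label{sec:potential}

We follow two parameters of the board: the number $C$ of columns, and the total excess
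\[E=\sum_{j=1}^C\max\Bigl\{|X_j|-\frac w2,\,0\Bigr\}.\]
Our potential function is
\[\beta=\frac w4(C-1)+\frac12E.\]

\begin{lemma}\label{lem:main}
Initially $\beta=0$. If Painter follows Strategy~\ref{str:painter}, then each round increases $\beta$ by at most $1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:slab} assuming Lemma~\ref{lem:main}]
Suppose Builder wins against Strategy~\ref{str:painter} in round $N$. By Lemma~\ref{lem:paths} he wins in colour $t$, and at that moment $C+b-1\ge n_t$. Therefore $N\ge\beta\ge\frac w4(C-1)\ge\frac w4(n_t-b)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
At the start $C=1$ and $E=0$. A round has at most two insertions, so it suffices to show that each raises $\beta$ by at most $\frac12$.
\begin{itemize}
\item[A] Here $C$ is unchanged and $E$ grows by at most $1$.
\item[B] Here $C$ grows by $1$. The old column had $w$ vertices and contributed $w/2$ to $E$. Both new columns have at least $w/2$ vertices, so together they contribute $(w+1)-w=1$. The change in $\beta$ is $\frac w4+\frac12\bigl(1-\frac w2\bigr)=\frac12$.\qedhere
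\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slab}]
The coordinate sum of a uniformly random point of $[m]^{t-1}$ has variance $\sigma^2=(t-1)(m^2-1)/12$. By Chebyshev's inequality, at least $3/4$ of the points have their sum within $2\sigma$ of the mean. With $b=\lceil m/2\rceil$, the integers in this range can be covered by at most
\[\frac{4\sigma}b+1\le\frac4{\sqrt3}\sqrt{t-1}+1\le3\sqrt t\]
runs of $b$ consecutive integers. One run therefore contains the sums of at least $m^{t-1}/(4\sqrt t)$ points.
\end{proof}

\section{Builder's Strategies}\label{sec:builder}

\subsection{Arbitrary ordered graphs}

Let $g_1<\dots<g_k$ be the vertices of $G$, and let $G_j$ be the subgraph induced by the first $j$ of them. The \emph{height} of a vertex is the largest number of vertices on a blue path that ends there. Thus every vertex has height at least $1$.

Builder maintains integers
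\[n=\lambda_0\ge\lambda_1\ge\dots\ge\lambda_k\ge0.\]
For each $j$ with $\lambda_j>0$ he also maintains a red copy $Q_j$ of $G_j$ whose vertices all have height at least $\lambda_j$. The copy $Q_0$ is empty, and different copies may share vertices. At the start $\lambda_1=\dots=\lambda_k=0$.

He has won if $\lambda_1=n$ or $\lambda_k\ge1$, so assume that neither holds. Call $j\in\{0,\dots,k-1\}$ a \emph{corner} if $\lambda_j>\lambda_{j+1}$. List the corners as $0=j_0<j_1<\dots<j_p$. By definition,
\begin{equation}\label{eq:corner}
\lambda_{j_i+1}=\lambda_{j_{i+1}}\quad\text{for }i<p,\qquad\text{and}\qquad\lambda_{j_p+1}=0.
\end{equation}

\begin{strategy}[One step for Builder]\label{str:builder}
Builder takes a vertex $v$ to the right of all vertices chosen so far. To \emph{test} a corner $j$, he joins $v$ to those vertices of $Q_j$ that represent neighbours of $g_{j+1}$, skipping edges that are already drawn. The corner \emph{passes} if all these edges are red, and \emph{fails} otherwise. The corner $0$ passes automatically.

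He finds an index $i$ such that $j_i$ passes, and either $i=p$ or $j_{i+1}$ fails. With $j=j_i$, he replaces $Q_{j+1}$ by $Q_j$ together with $v$, and increases $\lambda_{j+1}$ by $1$.
\end{strategy}

\begin{lemma}\label{lem:step}
A step can be carried out in at most $\Delta^-(G)\lceil\log_2k\rceil$ rounds, and it preserves the stated properties of the $\lambda_j$ and $Q_j$.
\end{lemma}

\begin{proof}
Regard the index $p+1$ as failing. Builder keeps a passing index and a larger failing index, starting with $0$ and $p+1$, and repeatedly tests the index midway between them. After at most $\lceil\log_2(p+1)\rceil\le\lceil\log_2k\rceil$ tests the two indices are consecutive. Each test takes at most $\Delta^-(G)$ rounds.

Let $\lambda$ be the old value of $\lambda_{j+1}$. Since $j$ passes, $Q_j$ and $v$ form a red copy of $G_{j+1}$. Since $j$ is a corner, $\lambda_j\ge\lambda+1$. So the sequence stays non-increasing, and the vertices of $Q_j$ have height at least $\lambda+1$.

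It remains to check the height of $v$. If $i=p$, then $\lambda=0$ by~\eqref{eq:corner} and there is nothing to prove. Otherwise $v$ has a blue edge from $Q_{j_{i+1}}$, whose vertices have height at least $\lambda$ by~\eqref{eq:corner}. Hence $v$ has height at least $\lambda+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Each step raises the potential $\gamma=\lambda_1+\dots+\lambda_k$ by exactly $1$. Until Builder wins we have $\gamma\le(k-1)(n-1)$. So he wins within $(k-1)(n-1)+1\le kn$ steps, and the first part follows from Lemma~\ref{lem:step}.

For the second part we may assume that $G=K_k$. We run the same strategy with blue cliques in place of vertices. Say that a blue clique has \emph{rank at least $\lambda$} if for each of its $s$-subsets $Y$ there are $s$-sets $Y_1<\dots<Y_\lambda=Y$ such that $Y_i\cup Y_{i+1}$ is a blue clique for all $i<\lambda$. These sets span a blue $P_{s\lambda}^s$. Every blue clique has rank at least $1$, and lower bounds on rank pass to subsets.

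Put $\lambda_0=\lceil n/s\rceil$ and $m_j=(k-j)(s-1)+1$. Now $Q_j$ consists of $j$ disjoint blue cliques, each of size $m_j$ and rank at least $\lambda_j$, with all edges between different cliques red. If $\lambda_k\ge1$, there is a red $K_k$. If $\lambda_1=\lambda_0$, there is a blue $P_n^s$, because $m_1\ge s$. Corners are defined as before.

Let $U$ be the set of vertices in all the current $Q_j$, so that $|U|\le k^3s$. In a step, Builder draws a complete graph of bounded size to the right of all used vertices. By Ramsey's theorem he either wins or obtains a blue clique on $m_12^{k^3s}$ vertices. He joins this clique completely to $U$. By the pigeonhole principle it has a subset $V$ of size $m_1$ such that each vertex of $U$ is joined to $V$ in a single colour. This takes $O_{k,s}(1)$ rounds.

A corner $j$ now fails if some clique of $Q_j$ has $s$ vertices joined to $V$ in blue. In that case $V$ has rank at least $\lambda_j+1$. Otherwise $j$ passes, and each clique of $Q_j$ has $m_j-(s-1)=m_{j+1}$ vertices joined to $V$ in red. Choose $j=j_i$ as in Strategy~\ref{str:builder}. These $j$ smaller cliques and $m_{j+1}$ vertices of $V$ form the new $Q_{j+1}$. By~\eqref{eq:corner}, exactly as in Lemma~\ref{lem:step}, Builder may increase $\lambda_{j+1}$ by $1$. So he wins within $k\lceil n/s\rceil$ steps.
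\end{proof}

\subsection{Intersection-free matchings}

Let $M_0$ be the empty graph. Let $M_j$ consist of two copies of $M_{j-1}$, one to the left of the other, and one further edge whose ends enclose both copies. Up to a shift of index, these are the St.~Ives matchings of~\cite{CHL}.

As observed there, $M_k$ contains every intersection-free matching with at most $k$ edges. Indeed, a nonempty one either splits into two nonempty consecutive matchings or has an edge joining its first and last vertices, and in both cases induction applies. So we fix $k\ge1$ and bound $r_o(M_k,P_n)$. Put
\[B=2^{k+1},\qquad\rho=r_o(M_k,P_B),\qquad b_r=2^{r+1}-2.\]
Note that $b_r=2b_{r-1}+2$, and that $b_r\le B$ for $r\le k$. Theorem~\ref{thm:linear} gives $\rho\le(k+1)4^{k+1}$. Every open interval contains a subinterval with no used vertices. So, within $\rho$ rounds, Builder can either win or \emph{plant} a new blue $P_B$ in any open interval he likes.

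Builder designates one blue path as \emph{active}, and we call its last vertex the \emph{head}. He may extend the active path or drop its head. Our potential is
\[\omega=(\text{number of rounds played})-(\text{number of vertices of the active path}).\]
A procedure has \emph{cost at most $c$} if $\omega$ never exceeds its value at the start of the procedure by more than $c$. Extending the active path by one new blue edge costs nothing, and dropping the head costs $1$.

\begin{lemma}\label{lem:proc}
Let $r,s\in[k]$. Suppose that the head lies in an open interval $(a,f)$ which contains at least $b_r$ vertices of the active path. Builder has a procedure $\Pi(r,s)$, of cost at most $(\rho+3)(6^{r+s-1}-1)$, which either wins the game or ends in one of the following outcomes.
\begin{itemize}
\item[(R)] There is a red $M_r$ in $(a,f)$ that lies to the right of the whole active path.
\item[(L)] There is a red $M_s$ in $(a,f)$, and at least $B$ vertices of the active path lie to the right of it.
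\end{itemize}
The procedure adds vertices to the active path, and drops vertices from it, only inside $(a,f)$.
\end{lemma}

\begin{proof}
We use induction on $r+s$. Builder stops as soon as he wins or reaches (R) or (L), so at each stage we assume that this has not yet happened.

We first describe a \emph{jump} into an interval $(x,y)\subseteq(a,f)$. It may be made when the head lies in $(a,x)$ and this interval contains at least $2b_{r-1}+1$ vertices of the active path.

\begin{enumerate}
\item[J1] (Omitted if $r=1$.) Let $a_1$ be the vertex of the active path that is followed by exactly $b_{r-1}$ of its vertices. Then $a_1>a$. Builder runs $\Pi(r-1,s)$ in $(a_1,x)$. Outcome (L) of this call is also outcome (L) of $\Pi(r,s)$. So assume that he obtains a red copy $H$ of $M_{r-1}$ between the head and $x$. At least $b_{r-1}+1$ vertices of the active path remain to the right of $a$.

Define $a_2>a$ from the current active path in the same way as $a_1$. Builder runs $\Pi(r-1,s)$ in $(a_2,\min H)$, and again we may assume outcome (R). The head is now to the right of $a$, and two consecutive red copies of $M_{r-1}$ lie between the head and $x$.

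\item[J2] Builder plants a blue $P_B$ in $(x,y)$ and joins the head to its first vertex. If this edge is red, it completes a red $M_r$ in $(a,f)$. He then drops the head and has outcome (R). If it is blue, he appends the planted path to the active path.
\end{enumerate}
Thus a jump either finishes the procedure or leaves the last $B$ vertices of the active path in $(x,y)$. The procedure $\Pi(r,s)$ has four stages.

\begin{enumerate}
\item[1.] Builder joins the head to a new vertex between the head and $f$. As long as such edges are blue, he extends the active path and repeats. Unless he wins with a blue $P_n$, some edge $vw$ is red, where $v$ is the head. He drops $v$. At least $b_r-1=2b_{r-1}+1$ vertices of the active path remain in $(a,v)$.

\item[2.] He jumps into $(v,w)$. This interval then contains $B\ge b_r$ vertices of the active path.

\item[3.] (Omitted if $s=1$.) He runs $\Pi(r,s-1)$ in $(v,w)$. Outcome (R) of this call is also outcome (R) of $\Pi(r,s)$. So assume that he obtains a red copy $H'$ of $M_{s-1}$ in $(v,w)$, followed by at least $B$ vertices of the active path. He runs $\Pi(r,s-1)$ again in $(\max H',w)$, and again we may assume outcome (L).

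\item[4.] The edge $vw$ now encloses two consecutive red copies of $M_{s-1}$, so there is a red $M_s$ in $[v,w]$. At least $B\ge2b_{r-1}+1$ vertices of the active path lie in $(v,w)$, so Builder may jump into $(w,f)$. If the jump does not itself finish the procedure, it produces outcome (L).
\end{enumerate}

All changes to the active path take place in $(a,f)$, as required. Let $c(r,s)$ be the cost, with $c(0,s)=c(r,0)=0$. Stage 1 costs at most $2$, each of the two jumps costs at most $2c(r-1,s)+\rho+2$, and Stage 3 costs at most $2c(r,s-1)$. By induction,
\begin{align*}
c(r,s)&\le4c(r-1,s)+2c(r,s-1)+2(\rho+3)\\
&\le6(\rho+3)(6^{r+s-2}-1)+2(\rho+3)\le(\rho+3)(6^{r+s-1}-1).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Builder plants a blue $P_B$ and makes it active, at cost at most $\rho$. He then runs $\Pi(k,k)$ in an interval containing this path. Both outcomes give a red $M_k$, so he wins. Throughout the game,
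\[\omega\le\rho+(\rho+3)6^{2k-1}=2^{O(k)}.\]
Just before the last round the active path has at most $n-1$ vertices. Hence the game lasts at most $n+2^{O(k)}$ rounds.
\end{proof}

\section{Concluding remarks}

For fixed $t$, Theorem~\ref{thm:lower} and the upper bound of~\cite{FPSS} place $r_o(P_n;t)$ between constant multiples of $n^t$ and $n^t\log n$. We have not been able to close this logarithmic gap, even for $t=2$.

The same gap appears in the dependence of Theorem~\ref{thm:linear} on $G$. Taking $T=[k-1]$ in Theorem~\ref{thm:slab}, we get
\[\tfrac14(k-1)(n-k+1)\le r_o(P_k,P_n)\le k\lceil\log_2k\rceil\,n.\]
It would be interesting to know whether the factor $\log k$ can be removed.

Finally, we do not know whether $r_o(G,P_n)/n$ converges for every $G$, or whether the term $2^{O(k)}$ in Theorem~\ref{thm:matching} can be replaced by a polynomial in $k$.

\end{document}
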